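\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benea and Oliveira on the oscillatory biest operator. Beyond the bilinear Hilbert transform and the classical biest, it needs only a change of variables and textbook inequalities. We also show that the operator is unbounded for the quadratic phase, which their theorem excludes.
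\end{abstract}

\title{A short proof of the oscillatory biest theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The oscillatory biest was introduced by Benea and Oliveira \cite{BO} as a singular integral in which modulation invariance coexists with curvature, a theme developed in \cite{BBLV} and more recently in \cite{BBL}. This note shows that, for this operator, the two features can be separated by an elementary argument in physical space.

\subsection{Modulation-invariant operators}
We rely on two classical theorems about operators with no oscillatory factor. The first is due to Lacey and Thiele \cite{LT1}, \cite[Theorem 1]{LT2}.

\begin{thmx}\label{thm:BHT}
For $\alpha\in\R\setminus\{0,-1\}$, the bilinear Hilbert transform
\[
BHT_\alpha(f,g)(x)=\mathrm{p.v.}\int_\R f(x-t)g(x+\alpha t)\frac{\mathrm{d}t}{t}
\]
maps $L^{q_1}\times L^{q_2}$ to $L^q$ whenever $1<q_1,q_2\le\infty$, $\frac23<q<\infty$ and $\frac1q=\frac1{q_1}+\frac1{q_2}$.
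\end{thmx}

The second is the Banach range of a theorem of Muscalu, Tao and Thiele \cite[Theorem 1.2 and the sentence following it]{MTT}.

\begin{thmx}\label{thm:biest}
The biest operator
\[
T(f_1,f_2,f_3)(x)=\iiint_{\xi_1<\xi_2<\xi_3}\widehat{f_1}(\xi_1)\widehat{f_2}(\xi_2)\widehat{f_3}(\xi_3)e^{2\pi ix(\xi_1+\xi_2+\xi_3)}\dd\xi_1\dd\xi_2\dd\xi_3
\]
maps $L^{p_1}\times L^{p_2}\times L^{p_3}$ to $L^p$ whenever $1<p_1,p_2,p_3\le\infty$, $1\le p<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}+\frac1{p_3}$.
\end{thmx}

\subsection{Adding curvature}
Given $b>0$, the \textit{oscillatory biest} is
\[
B(f_1,f_2,f_3)(x)=\mathrm{p.v.}\int_{\R^2}f_1(x-t)f_2(x+t+s)f_3(x-s)e^{2\pi is^b}\frac{\mathrm{d}t}{t}\frac{\mathrm{d}s}{s},
\]
where $s^b$ means $\sgn(s)|s|^b$ for non-integer $b$. We reprove the main result of \cite{BO}.

\begin{theorem}\label{thm:main}
Suppose that $b>0$, $b\ne2$, and that
\begin{equation}\label{eq:exponents}
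1<p_1,p_2,p_3<\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2}+\frac1{p_3}\le1.
\end{equation}
Then $\|B(f_1,f_2,f_3)\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3}$.
\end{theorem}

The original proof, the only earlier one we know, works mostly in frequency. The part $|s|\lesssim1$ is reduced to Jung's extension \cite{J} of Theorem \ref{thm:biest} to variable symbols. Each remaining dyadic piece is divided into three regimes, and its decay is drawn from the work \cite{BBLV} on the bilinear Hilbert--Carleson operator. The two outer regimes are treated by Taylor expansions of the symbols, with separate arguments for the remainders. The middle one requires Whitney squares, Fourier series, Rubio de Francia's inequality \cite{RF} and a vector-valued estimate. It is handled for $p_1,p_2\ge2$, and trilinear interpolation then recovers the full range.

We keep two ideas from \cite{BO}: the dyadic decomposition in $s$, and the comparison of each piece with compositions of bilinear operators, which goes back to \cite{MTT}. Our identity \eqref{eq:shear} is a spatial counterpart of the Taylor expansions in \cite[Sections 5 and 7]{BO}. The simplification comes from the following points.
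\begin{itemize}
\item The error in \eqref{eq:shear} is itself built from bilinear operators with oscillatory kernels, so it inherits their decay. The middle regime therefore disappears. The other two are exchanged by a symmetry, and a single inequality (Lemma \ref{lem:decouple}) covers both, directly at the exponents \eqref{eq:exponents}.
\item A smooth cutoff is an average of modulations. With this standard device the part $|s|\lesssim1$ follows from Theorems \ref{thm:BHT} and \ref{thm:biest}, without \cite{J}.
\item The bilinear decay that we need has a short proof, so \cite{BBLV} is not used. That proof is Li's $TT^*$ argument \cite{Li} (see also \cite[Section 2]{GX}, and \cite{CLTT} for polynomial phases), and we give it in full.
\end{itemize}
Theorems \ref{thm:BHT} and \ref{thm:biest} are also assumed in \cite{BO}. The latter cannot be avoided: for $b=1$, the operator $B$ agrees with a multiple of $T$ up to modulations and terms controlled by Theorem \ref{thm:BHT}; see \eqref{eq:mod} and \eqref{eq:biest}.

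The case $b=2$ is not decided in \cite{BO}. Independently of the proof, we show that it has to be excluded.

\begin{proposition}\label{prop:two}
For $b=2$, the estimate of Theorem \ref{thm:main} fails for all exponents satisfying \eqref{eq:exponents}.
\end{proposition}

Throughout, constants implied by $\lesssim$ depend only on $b$ and the exponents. We write $M_af(x)=e^{2\pi iax}f(x)$, and $\Var K$ for the total variation of $K$ on $\R$.

\subsection{Organization}
Section \ref{sec:red} decomposes $B$ and proves the inequality that separates the two kernels. The non-oscillatory part is bounded in Section \ref{sec:nonosc}, and the oscillatory pieces in Sections \ref{sec:decay} and \ref{sec:osc}. Section \ref{sec:sum} adds up the estimates, and Section \ref{sec:two} proves Proposition \ref{prop:two}.

\section{Initial reductions}\label{sec:red}

\subsection{Kernels and their norms}
Fix exponents as in \eqref{eq:exponents}. By density, we take all inputs in $C_c^\infty(\R)$. Let $h=\mathrm{p.v.}\frac1t$. By a \textit{kernel} we mean a multiple of $h$ plus a locally integrable function. For kernels $L,K$ and $\alpha\in\{\frac12,1\}$, put
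\begin{align*}
H^\alpha_K(f,g)(x)&=\int f(x-t)g(x+\alpha t)K(t)\dd t,\\
B_{L,K}(f_1,f_2,f_3)(x)&=\iint f_1(x-t)f_2(x+t+s)f_3(x-s)L(t)K(s)\dd t\dd s.
\end{align*}
The products of the inputs are smooth and compactly supported in $(x,t)$ and in $(x,t,s)$, respectively. Hence the order of integration is immaterial, and $H^\alpha_K(f,g)\in C_c^\infty(\R)$.

We write $\|\cdot\|$ for the norm of a trilinear operator from $L^{p_1}\times L^{p_2}\times L^{p_3}$ to $L^p$. For $j\in\{1,3\}$ let $\frac1{r_j}=\frac1{p_j}+\frac1{p_2}$, so that $1<r_j<\infty$. Let $[K]$ be the largest of the norms of the four operators
\begin{equation}\label{eq:four}
\begin{aligned}
&H^1_K:L^{p_1}\times L^{p_2}\to L^{r_1},&\qquad &H^{1/2}_K:L^{p_3}\times L^{r_1}\to L^p,\\
&H^1_K:L^{p_3}\times L^{p_2}\to L^{r_3},&\qquad &H^{1/2}_K:L^{p_1}\times L^{r_3}\to L^p.
\end{aligned}
\end{equation}
Theorem \ref{thm:BHT} gives $[h]\lesssim1$, while the inequalities of Minkowski and H\"older give $[K]\le\|K\|_1$.

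Translating $K$ amounts to translating the inputs, so it leaves $[K]$ unchanged. Thus, if $K$ is a function of bounded variation,
\begin{equation}\label{eq:transl}
[K(\cdot-u)-K]\le\min\big(2[K],\,\|K(\cdot-u)-K\|_1\big)\le\min\big(2[K],\,|u|\Var K\big).
\end{equation}
Modulating $K$ does not change the norms either, because
\begin{equation}\label{eq:mod}
H^\alpha_{M_aK}(f,g)=M_aH^\alpha_K(M_{-a}f,g),\qquad
B_{L,M_aK}(f_1,f_2,f_3)=M_aB_{L,K}(f_1,f_2,M_{-a}f_3).
\end{equation}

For $\lambda>0$ we split $h=P_\lambda+Q_\lambda$, where
\[
P_\lambda(t)=\frac{\lambda^2}{t^2+\lambda^2}\,h(t),\qquad Q_\lambda(t)=\frac{t}{t^2+\lambda^2}.
\]
Since $\frac{\lambda^2}{t^2+\lambda^2}=\int e^{2\pi iat/\lambda}\,\pi e^{-2\pi|a|}\dd a$, the kernel $P_\lambda$ is an average of modulations of $h$ against a probability measure. By \eqref{eq:mod} and Minkowski's inequality, uniformly in $\lambda$,
\begin{equation}\label{eq:trunc}
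[P_\lambda]+[Q_\lambda]\le3[h]\lesssim1,\qquad \|B_{h,P_\lambda}\|\le\|B_{h,h}\|.
\end{equation}

\subsection{Non-oscillatory and oscillatory components}
Write
\begin{equation}\label{eq:split}
B=B_0+\sum_{k\ge1}\big(B_k^++B_k^-\big),
\end{equation}
where $s$ is restricted to $|s|<2$ in $B_0$, and to $2^k\le\pm s<2^{k+1}$ in $B_k^\pm$. For inputs in $C_c^\infty(\R)$ the sum is finite. The main estimate is the following.

\begin{theorem}\label{thm:k}
Let $b\notin\{1,2\}$. There is $\delta>0$, depending only on the exponents, such that $\|B_k^\pm\|\lesssim k\,2^{-\delta bk}$ for all $k\ge1$.
\end{theorem}

\subsection{Separating the two kernels}
The next lemma bounds the trilinear operator by bilinear ones.

\begin{lemma}\label{lem:decouple}
Let $L$ be a kernel and $K$ a function of bounded variation, with $[L],[K]<\infty$. Then $\|B_{L,K}\|$ and $\|B_{K,L}\|$ are both at most
\[
[L][K]+\int_\R\min\big(2[K],\,|t|\Var K\big)\,|L(t)|\dd t.
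\]
\end{lemma}

\begin{proof}
Replacing $s$ by $s-\frac t2$, we find
\[
\int f_2(x+t+s)f_3(x-s)K(s)\dd s=H^1_{K(\cdot-t/2)}(f_3,f_2)\big(x+\tfrac t2\big).
\]
Adding and subtracting the untranslated kernel $K$ gives
\begin{equation}\label{eq:shear}
\begin{aligned}
B_{L,K}(f_1,f_2,f_3)(x)={}&H^{1/2}_L\big(f_1,H^1_K(f_3,f_2)\big)(x)\\
&+\int f_1(x-t)\,H^1_{K(\cdot-t/2)-K}(f_3,f_2)\big(x+\tfrac t2\big)\,L(t)\dd t.
\end{aligned}
\end{equation}
The last integral converges absolutely, since the function multiplying $L(t)$ is a test function that vanishes at $t=0$. By the second line of \eqref{eq:four} and the inequalities of Minkowski and H\"older,
\[
\|B_{L,K}\|\le[L][K]+\int\big[K(\cdot-\tfrac t2)-K\big]\,|L(t)|\dd t.
\]
Now apply \eqref{eq:transl}. Finally $B_{K,L}(f_1,f_2,f_3)=B_{L,K}(f_3,f_2,f_1)$, so the same argument with the first line of \eqref{eq:four} bounds $\|B_{K,L}\|$.
\end{proof}

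\section{The non-oscillatory part $B_0$}\label{sec:nonosc}

The operator $B_{h,h}$ has symbol $\pi^2\sgn(\xi_2-\xi_1)\sgn(\xi_3-\xi_2)$, and $BHT_1$ has symbol $\pi i\sgn(\xi_2-\xi_1)$. Expanding $4\cdot\one_{\xi_1<\xi_2<\xi_3}=(1+\sgn(\xi_2-\xi_1))(1+\sgn(\xi_3-\xi_2))$, we get
\begin{equation}\label{eq:biest}
B_{h,h}(f_1,f_2,f_3)=4\pi^2T(f_1,f_2,f_3)-\pi^2f_1f_2f_3+\pi i\,BHT_1(f_1,f_2)f_3+\pi i\,f_1BHT_1(f_2,f_3).
\end{equation}
So $\|B_{h,h}\|\lesssim1$ by Theorems \ref{thm:BHT} and \ref{thm:biest}.

Next, $B_0=B_{h,P_1}+B_{h,E}$, where
\[
E(s)=\frac1s\Big(e^{2\pi is^b}\one_{|s|<2}-\frac1{1+s^2}\Big).
\]
This function is integrable, being $O(|s|^{b-1}+|s|)$ for $|s|<2$ and $O(|s|^{-3})$ elsewhere. Since
\[
B_{h,E}(f_1,f_2,f_3)(x)=\int H^1_h\big(f_1,f_2(\cdot+s)\big)(x)\,f_3(x-s)E(s)\dd s,
\]
we have $\|B_{h,E}\|\le[h]\,\|E\|_1$. Together with \eqref{eq:trunc}, this proves
\begin{equation}\label{eq:B0}
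\|B_0\|\le\|B_{h,h}\|+[h]\,\|E\|_1\lesssim1.
\end{equation}

\section{A bilinear estimate with decay}\label{sec:decay}

In this section and the next, $b\notin\{1,2\}$, $\lambda\ge1$, $I$ is $[1,2]$ or $[-2,-1]$, and
\begin{equation}\label{eq:K}
K(s)=\frac{e^{2\pi i\lambda s^b}}{s}\,\one_I(s).
\end{equation}
We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{S} in this form: if $\Phi$ is real and smooth on an interval and $|\Phi''|\ge\mu>0$ there, then the integral of $e^{i\Phi}\psi$ over that interval is $O\big(\mu^{-1/2}(\|\psi\|_\infty+\|\psi'\|_1)\big)$.

\begin{lemma}\label{lem:decay}
There is $\delta\in(0,1)$, depending only on the exponents, such that $[K]\lesssim\lambda^{-\delta}$.
\end{lemma}

\begin{proof}
Write $H=H^\alpha_K$ with $\alpha\in\{\frac12,1\}$. In this proof $f$ and $g$ may be any bounded functions of compact support.

\textit{The bound $L^2\times L^2\to L^2$.} Let $\|f\|_2=\|g\|_2=1$ and set $\Delta_uf(y)=f(y+u)\overline{f(y)}$. Expanding the square gives $\|H(f,g)\|_2^2=\int J(u)\dd u$, where
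\[
J(u)=\iint\Delta_{-u}f(x-s)\,\Delta_{\alpha u}g(x+\alpha s)\,\Delta_uK(s)\dd x\dd s.
\]
Pass to the variables $y=x-s$ and $z=x+\alpha s$. Since $|K|\le1$, the Cauchy--Schwarz inequality gives $|J(u)|\le1$. Since $s=(z-y)/(1+\alpha)$, the integral is also the bilinear form of a convolution operator, and Plancherel's theorem gives
\[
|J(u)|\le\|\widehat{\Delta_uK}\|_\infty\,\|\Delta_{-u}f\|_2\,\|\Delta_{\alpha u}g\|_2.
\]
Here
\[
\widehat{\Delta_uK}(\xi)=\int_{I\cap(I-u)}e^{2\pi i(\lambda(s+u)^b-\lambda s^b-\xi s)}\frac{\mathrm{d}s}{s(s+u)}.
\]
On $I$, the third derivative of $s^b$ has modulus $b|b-1||b-2||s|^{b-3}\gtrsim1$. By the mean value theorem, the second derivative of the phase has modulus $\gtrsim\lambda|u|$. Van der Corput's lemma therefore yields $\|\widehat{\Delta_uK}\|_\infty\lesssim(\lambda|u|)^{-1/2}$.

We use the first bound on $J$ for $|u|\le\lambda^{-1/3}$ and the second one elsewhere. As $\int\|\Delta_uf\|_2^2\dd u=\int\|\Delta_ug\|_2^2\dd u=1$, we obtain
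\[
\|H(f,g)\|_2^2\lesssim\lambda^{-1/3}+\lambda^{-1/3}\int\|\Delta_{-u}f\|_2\,\|\Delta_{\alpha u}g\|_2\dd u\lesssim\lambda^{-1/3}.
\]

\textit{The exponents in \eqref{eq:four}.} On $[n,n+1]$, the function $H(f,g)$ depends only on the values of $f$ and $g$ on $I_n=[n-2,n+3]$. Hence, for general $f$ and $g$,
\[
\|H(f,g)\|_1\le\sum_{n\in\Z}\|H(f\one_{I_n},g\one_{I_n})\|_2\lesssim\lambda^{-1/6}\sum_{n\in\Z}\|f\|_{L^2(I_n)}\|g\|_{L^2(I_n)}\lesssim\lambda^{-1/6}\|f\|_2\|g\|_2.
\]
Each map in \eqref{eq:four} is of the type $L^{q_1}\times L^{q_2}\to L^q$ with $1<q_1,q_2<\infty$ and $\frac1q=\frac1{q_1}+\frac1{q_2}\le1$. With $\theta=\min(\frac1{q_1},\frac1{q_2})$, we can write
\[
\big(\tfrac1{q_1},\tfrac1{q_2}\big)=\theta\big(\tfrac12,\tfrac12\big)+(1-\theta)(a_1,a_2),\qquad a_1,a_2>0,\quad a_1+a_2\le1.
\]
The norm of $H:L^{1/a_1}\times L^{1/a_2}\to L^{1/(a_1+a_2)}$ is at most $\|K\|_1\le1$. By the bilinear Riesz--Thorin theorem, the norm of $H:L^{q_1}\times L^{q_2}\to L^q$ is $O(\lambda^{-\theta/6})$.
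\end{proof}

\section{The oscillatory parts $B_k^\pm$}\label{sec:osc}

\begin{proof}[Proof of Theorem \ref{thm:k}]
Let $K$ be as in \eqref{eq:K}, with $\lambda=2^{kb}$ and $I=\pm[1,2]$. Dilating $x,t,s$ by $2^k$ preserves $\mathrm{d}t/t$ and, by \eqref{eq:exponents}, the operator norm. Therefore
\[
\|B_k^\pm\|=\|B_{h,K}\|\le\|B_{P_\lambda,K}\|+\|B_{Q_\lambda,K}\|.
\]
By Lemma \ref{lem:decay}, \eqref{eq:trunc} and direct computation (counting the two jumps of $K$),
\[
[K]\lesssim\lambda^{-\delta},\qquad [P_\lambda]+[Q_\lambda]\lesssim1,\qquad \Var K\lesssim\lambda,\qquad \Var Q_\lambda=2/\lambda.
\]
Apply Lemma \ref{lem:decouple} with $P_\lambda$ as the kernel and $K$ as the function of bounded variation. Splitting the integral at $|t|=\lambda^{-2}$ and $|t|=\lambda$, we get
\[
\|B_{P_\lambda,K}\|\lesssim\lambda^{-\delta}+\int_\R\min\big(\lambda^{-\delta},\lambda|t|\big)\frac{\lambda^2}{t^2+\lambda^2}\frac{\mathrm{d}t}{|t|}\lesssim\lambda^{-\delta}(1+\log\lambda).
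\]
Apply it again, with $K$ as the kernel and $Q_\lambda$ as the function of bounded variation:
\[
\|B_{Q_\lambda,K}\|\le[K][Q_\lambda]+\frac2\lambda\int|sK(s)|\dd s\lesssim\lambda^{-\delta}.
\]
Since $1+\log\lambda\lesssim k$, the theorem follows.
\end{proof}

\section{Final summation}\label{sec:sum}

If $b=1$, then $B=B_{h,M_1h}$, and $\|B\|=\|B_{h,h}\|\lesssim1$ by \eqref{eq:mod} and \eqref{eq:biest}. If $b\notin\{1,2\}$, then \eqref{eq:split}, \eqref{eq:B0} and Theorem \ref{thm:k} give
\[
\|B\|\lesssim1+\sum_{k\ge1}k\,2^{-\delta bk}<\infty.
\]
This proves Theorem \ref{thm:main}.\qed

\section{The case $b=2$}\label{sec:two}

Quadratic modulations of the inputs produce a factor $e^{-2\pi its}$ against the kernel $\frac1{ts}$. This is the mechanism behind the counterexamples of Fefferman \cite{F} and of Muscalu, Pipher, Tao and Thiele \cite[Section 7]{MPTT}.

\begin{proof}[Proof of Proposition \ref{prop:two}]
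An estimate on $C_c^\infty(\R)$ would extend to Schwartz functions by Fatou's lemma. So let $f(y)=e^{-\pi zy^2}$, where $z=\varepsilon+i$ and $\varepsilon>0$. The identity
\[
(x-t)^2+(x+t+s)^2+(x-s)^2=3x^2+2(t^2+ts+s^2)
\]
shows that $B(f,f,f)=A(1)f^3$, where
\[
A(\tau)=\mathrm{p.v.}\iint e^{-2\pi(zt^2+\tau zts+\varepsilon s^2)}\frac{\mathrm{d}t}{t}\frac{\mathrm{d}s}{s},\qquad 0\le\tau\le1.
\]
The ratio $\|f^3\|_p/\prod_j\|f\|_{p_j}$ is independent of $\varepsilon$, so it suffices to show that $|A(1)|\to\infty$ as $\varepsilon\to0$.

The quadratic form in the exponent has positive definite real part, and $A(0)=0$ by parity. Differentiating in $\tau$ cancels the factor $\frac1{ts}$ and leaves a Gaussian integral, which gives
\[
A'(\tau)=\pm2\pi i\,(\tau^2-4\varepsilon/z)^{-1/2}.
\]
We use the principal square root. As $\tau^2-4\varepsilon/z$ lies in the open upper half-plane, this root is continuous in $\tau$, so the sign does not depend on $\tau$. Consequently
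\[
|A(1)|\ge2\pi\int_0^1\operatorname{Re}\big((\tau^2-4\varepsilon/z)^{-1/2}\big)\dd\tau.
\]
The integrand is positive and tends to $1/\tau$ as $\varepsilon\to0$. By Fatou's lemma the integral tends to infinity.
\end{proof}

\end{document}
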